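# The Position of Image Vortices in Power Law Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The point vortex model accounts for a hard wall by adding image vortices, but the position of an image behind a soft wall is unsettled. For the trap $(r/R)^{2p}$, a single image at $\varphi^2\mathbf r/|\mathbf r|^2$ has been proposed, with $\varphi$ fitted to simulations of one vortex. We find $\varphi$ in closed form for every $p>1$, and derive the model from the Gross–Pitaevskii equation for any number of vortices. The error bound is uniform in $p$, and is small when the density near the vortices is sufficiently close to its central value. In a steep trap $\varphi^2=R^2e^{-1/p+O(p^{-3})}$ and the error due to the wall is of order $p^{-3}$. No other choice of $\varphi$ improves this order, but explicit image multipoles make the error exponentially small in $p$. For every $p\ge1$, including the harmonic trap, we also show that the Thomas–Fermi flow continues analytically as far as the hard wall image point. Its singularity there has charge $-(r/R)^p$ and is not a pure point vortex.

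## I. Introduction

Quantized vortices organise the flow of a two-dimensional superfluid, from the precession of a single vortex to turbulence. When their cores are small they move like point vortices. A hard circular wall of radius $R$ is then accounted for by giving each vortex an image of opposite charge at $R^2\mathbf r/|\mathbf r|^2$ [1]. Atomic Bose–Einstein condensates are usually held by smooth potentials, however, and their density falls to zero gradually.

The treatment of such a soft wall has long been debated. Anglin solved the flow near a linear Thomas–Fermi edge and concluded that images are not relevant there [2]. Variational models either omit the image [3] or keep it at the hard wall position [4], while simulations suggest that it is delocalised [5]. Mason, Berloff and Fetter found that the healing layer at a flat hard wall shifts the image [6]. Kevrekidis *et al.* predicted that near the centre of a trap steeper than harmonic, the precession frequency has no logarithmic factor [7]. Most recently, Doran applied sparse regression to simulations of one vortex in the trap $(r/R)^{2p}$, with $R=32$ and orbit radius $0.7R$ [8]. This selected a single image at $\varphi^2\mathbf r/|\mathbf r|^2$, and gave numerical values of $\varphi$ that approach $R$ as $p$ grows.

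Rigorous results cover other regimes. The point vortex law has been derived from the Gross–Pitaevskii equation (GPE) on a uniform background [9,10] and on a weakly inhomogeneous one [11]. In a fixed trap, Jerrard and Smets derived the drift along density contours, which dominates as $R\to\infty$ [12]. None of these determines the image of a soft wall.

In this paper we show that, for every $p>1$, the image parameter is

$$
\frac{\varphi_p^2}{R^2}=\frac{\Lambda(1/p)}{\Lambda(-1/p)},\qquad
\Lambda(y)=\frac{\Gamma(1+y)}{\Gamma\!\Big(\frac{3+y-\sqrt{1+y^2}}{2}\Big)\,\Gamma\!\Big(\frac{3+y+\sqrt{1+y^2}}{2}\Big)} .\tag{1}
$$

We prove that $N$ vortices of the GPE follow the point vortex model with these images, with an error that we bound. We also compute the leading error of a single image in a steep trap, and show how to remove it. Section II introduces the point vortex model. Section III calculates how a soft wall reflects the flow of a vortex. Section IV contains the main results, and Section V concludes. The longer proofs are in the appendices.

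## II. The Point Vortex Model

From now on lengths are measured in units of $R$, and times in units of $R^2$. We identify points of the plane with complex numbers, use polar coordinates $(r,\vartheta)$, and write $z^\perp=iz$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

Consider $N$ vortices with positions $b_j$ and charges $q_j=\pm1$. We describe a circular boundary by real coefficients $\alpha_m$, through the image potential

$$
h(z,w)=-\frac1{2p}-\sum_{m\ge1}\frac{\alpha_m}{m}\,\mathrm{Re}\,(z\bar w)^m .\tag{2}
$$

The constant does not affect the motion, and is included to give the correct energy. The equations of motion are

$$
\dot b_j=U_j(b)=-\frac{\nabla_j^\perp W}{2\pi q_j},\qquad
W=-\pi\sum_{j\ne k}q_jq_k\ln|b_j-b_k|+\pi\sum_{j,k}q_jq_k\,h(b_j,b_k),\tag{3}
$$

and they conserve $W$. A single positive vortex at radius $r$ precesses at the rate $\sum_m\alpha_mr^{2m-2}$.

For $\alpha_m=\varphi^{-2m}$, Eqn. (3) becomes the single image model

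$$
\dot b_j=\sum_{k\ne j}q_k\frac{(b_j-b_k)^\perp}{|b_j-b_k|^2}-\sum_kq_k\frac{(b_j-b_k^*)^\perp}{|b_j-b_k^*|^2},\qquad b_k^*=\frac{\varphi^2b_k}{|b_k|^2}.\tag{4}
$$

The model of Ref. [8] also contains a term proportional to the density gradient. That term is no larger than the velocity error in our theorem, so we omit it.

## III. Reflection from a Soft Wall

### A. Overview

The Thomas–Fermi density is $\rho=1-r^{2p}$. A flow $u$ with $\nabla\cdot(\rho u)=0$ can be written as $\rho u=-\nabla^\perp\Psi$, and no mass crosses the edge if $\Psi$ vanishes there [2]. Put $\tau=-\ln r$, and let a prime denote $d/d\tau$. Away from the vortices, a component $\chi(\tau)\cos m\vartheta$ of $\Psi$ obeys

$$
(\chi'/\rho)'=m^2\chi/\rho .\tag{5}
$$

For later use we allow the boundary condition to be imposed at $r=1-\lambda$, with $\lambda\ge0$ small. For $m\ge1$, let $\chi$ be a solution that vanishes there and is positive inside. Then

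$$
S=S_m^\lambda(r)=\frac{\chi'-m\chi}{\chi'+m\chi}
\qquad\text{satisfies}\qquad
S'=-2mS+\frac{\rho'}{2\rho}(1-S^2).\tag{6}
$$

This equals $1$ at the boundary and, by Eqn. (6), stays between $0$ and $1$. It measures the strength of the reflected harmonic $r^m$ relative to the incident harmonic $r^{-m}$. In a uniform fluid with a hard wall of radius $\varphi$, it is $(r/\varphi)^{2m}$.

### B. Power Law Traps

The function $\Lambda$ in Eqn. (1) is positive and analytic on $(-1,1)$. Define $\beta(y)=\Lambda(-y)/\Lambda(y)$, so that $\varphi_p^{-2}=\beta(1/p)$.

**Lemma 1.**

(a) If $1\le m<p$, then
$$0\le\beta(m/p)\,r^{2m}-S_m^0(r)\le\frac{p}{2(p-m)}\,\frac{r^{2p}}{1-r^{2p}}.$$

(b) As $y\to0$, $\ \ln\beta(y)=y+\frac{3\zeta(3)-1}{6}\,y^3+O(y^5)$.

(c) If $0<k\le\min(m,p)$, then
$$S_m^0(r)\le r^{2k}\Big[e^2+2p\int_0^\tau e^{-2(p-k)\tau_1}d\tau_1\Big].$$

(d) For $r\le1-\lambda$, $\ |S_m^\lambda-S_m^0|\le-2m\ln(1-\lambda)$.

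*Proof.* (a) Put $x=r^{2p}$, $y=m/p$ and $\mathsf D=x\,d/dx$. Equation (5) becomes
$$(\mathsf D^2-y^2/4)\chi=x(\mathsf D^2-\mathsf D-y^2/4)\chi .$$
It is solved by $Z_y$ and $Z_{-y}$, where

$$
Z_y=x^{y/2}\,{}_2F_1(\mu_+,\mu_-;1+y;x),\qquad \mu_\pm=\tfrac12\big(y-1\pm\sqrt{1+y^2}\big).\tag{7}
$$

Gauss's summation formula [13] gives $Z_{\pm y}=\Lambda(\pm y)$ at $x=1$. The solution that vanishes at the edge is therefore $Z_{-y}-\beta(y)Z_y$.

Since $Z_{\pm y}=r^{\pm m}[1+O(r^{2p})]$ and $m<p$, we have $e^{2m\tau}S_m^0\to\beta(y)$ as $\tau\to\infty$. Equation (6) gives
$$0\le(e^{2m\tau}S_m^0)'\le p\,e^{-2(p-m)\tau}/\rho .$$
Integrating from $\tau$ to infinity proves (a).

(b) With $\kappa=\frac12(\sqrt{1+y^2}-1)$,
$$\Lambda(y)=\frac{\Gamma(1+y)}{(1+y/2+\kappa)\,\Gamma(1+y/2-\kappa)\,\Gamma(1+y/2+\kappa)}.$$
The odd part of $\ln(1+y/2+\kappa)$ is $\frac12\operatorname{arsinh}y$. By the Taylor series of $\ln\Gamma(1+\cdot)$, the odd part of the logarithm of the remaining ratio is $-\zeta(3)y^3/4+O(y^5)$. Hence $\ln\beta=\operatorname{arsinh}y+\zeta(3)y^3/2+O(y^5)$.

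(c) For $\tau\le1/p$ the bound follows from $S\le1$. For $\tau\ge1/p$ we have $S'\le-2kS+2pe^{-2p\tau}$, which we integrate from $1/p$.

(d) Since $S'\ge-2m$, the bound holds at $r=1-\lambda$. By Eqn. (6), the difference of two solutions decreases in modulus as $\tau$ increases. ∎

In particular,

$$
\varphi_p^2=\exp\Big[-\frac1p-\frac{3\zeta(3)-1}{6p^3}+O(p^{-5})\Big].\tag{8}
$$

To leading order the wall moves inwards by $1/(2p)$, which is the analogue of the shift found in Ref. [6]. The absence of a $y^2$ term in Lemma 1(b) is the reason that a single image works so well.

### C. Accuracy of the Images

Fix $N$, $1<p_0\le2$, $0<s_0<1$, $0<d\le1/8$ and $K>0$. Let $R$ be large and put $L=\ln R$. The vortices will lie in a disc of radius $s$, and we assume throughout that

$$
p\ge p_0,\qquad L^{-K}\le s\le\min(s_0,\varphi_p).\tag{9}
$$

Positive constants $c$ and $C$ may depend on the fixed parameters, but not on $p$, $s$ or $R$. We consider two models, each with its own error $\delta$.

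- **Single image:** $\alpha_m=\varphi_p^{-2m}$, with $\delta=p^{-3}s^4|\ln s|+s^{2p}L+R^{-1/4}$.
- **Multipoles:** $\alpha_m=\beta(m/p)$ for $m\le p/2$ and $\alpha_m=0$ otherwise, with $\delta=s^p+s^{2p}L+R^{-1/4}$.

**Lemma 2.** For either model, if $\lambda\le R^{-1/4}$, then $|S_m^\lambda(s)-\alpha_ms^{2m}|\le Cm^3\delta$ for all $m\ge1$.

*Proof.* By Lemma 1(d) we may take $\lambda=0$. For the multipole model, use Lemma 1(a) when $m\le p/2$, and Lemma 1(c) with $k=p/2$ otherwise.

For the single image, first let $m\le p/p_0$. Lemma 1(a) replaces $S_m^0(s)$ by $\beta(m/p)s^{2m}$ with error $Cs^{2p}$. The difference $\beta(m/p)-\beta(1/p)^m$ vanishes for $m=1$. By Lemma 1(b) it is at most $C(m/p)^3$ in modulus for $m\ge2$, and then $s^{2m}\le s^4$.

Now let $m>p/p_0$, so that $m\ge2$ and $(m/p)^3\ge c$. Lemma 1(c) with $k=\min(p,2)$ gives $S_m^0(s)\le C|\ln s|\max(s^4,s^{2p})$. Also $\alpha_ms^{2m}\le(s/\varphi_p)^4\le Cs^4$. Both terms are at most $Cm^3\delta$. ∎

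## IV. Gross–Pitaevskii Results

### A. Setting

In our units, and with the interaction strength scaled out, the GPE of Ref. [8] is

$$
2i\,\partial_t\psi=-\nabla^2\psi+\varepsilon^{-2}\big(r^{2p}+|\psi|^2-1\big)\psi,\qquad \varepsilon=\frac1{\sqrt2\,R}.\tag{10}
$$

Let $\eta$ be its positive ground state, which satisfies $\eta\le1$. Write $n=\eta^2$ and $\psi=\eta v$. The energy of $\psi$ above that of the ground state is [14]

$$
E(v)=\int_{\mathbb R^2}\frac n2|\nabla v|^2+\frac{n^2}{4\varepsilon^2}(1-|v|^2)^2 .\tag{11}
$$

By a solution we mean one that is continuous in time with values in $H^1$, and has finite, conserved energy.

Vortices are located by the Jacobian $Jv=\frac12\operatorname{curl}\mathbf j$, where $\mathbf j=\mathrm{Im}(\bar v\nabla v)$. A vortex of charge $q$ at $a$ contributes approximately $\pi q$ times the Dirac mass $\delta_a$. For a measure $\nu$ on an open set $A$, let $\|\nu\|_A$ be the supremum of $\int g\,d\nu$ over functions $g$ that vanish on $\partial A$ and have $|\nabla g|\le1$. Write $B_s$ for the disc $r<s$, and $B_s(a)$ for its translate by $a$. Then

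$$
\Delta(t)=\Big\|Jv(t)-\pi\sum_jq_j\delta_{b_j(t)}\Big\|_{B_s}
$$

measures the distance between the vortices of the GPE and those of the model. The energy of the model is

$$
H(b)=N\big[\pi\ln(1/\varepsilon)+\gamma\big]+W(b),
$$

where $\gamma$ is the core constant defined in Appendix A.

### B. Image Vortices in a Power Law Trap

**Theorem 1.** Assume Eqn. (9), take either model of Sec. III C, and fix $C_0>0$. Put $\omega=1$ if $N=1$, and $\omega=s^{-2}$ if $N\ge2$. Let $b(t)$ solve Eqn. (3) for $0\le t\le T$, with

$$
|b_j|\le(1-4d)s,\qquad|b_j-b_k|\ge8ds\quad(j\ne k).\tag{12}
$$

Let $\psi$ solve Eqn. (10), with

$$
\Delta(0)\le s\delta,\qquad E(v(0))\le H(b(0))+C_0\delta .\tag{13}
$$

Then, for sufficiently large $R$, uniformly in $p$ and $s$,

$$
\Delta(t)\le C\,\frac{\delta}{\omega s}\,e^{C\omega t}\tag{14}
$$

for all $t\le T$ at which the right-hand side is at most $cs$. If $C_0$ is large enough, initial data satisfying Eqn. (13) exist for every $b(0)$ satisfying Eqn. (12).

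Thus, for fixed $s$ and $T$, the single image model (4) with $\varphi=\varphi_p$ is accurate to
$$O\big(p^{-3}+s^{2p}\ln R+R^{-1/4}\big).$$
The multipole model replaces $p^{-3}$ by $s^p$.

The proof is given in Appendices A–C. It follows the method of Refs. [9,10], in which the excess energy controls the evolution of the Jacobian. The additional work is to treat a density that vanishes at the edge, with bounds that remain uniform as the wall steepens.

### C. Precession of a Single Vortex

For one positive vortex at radius $r$, prepared as in Theorem 1, let $\Omega$ be its mean angular velocity in the GPE over a fixed time interval.

**Corollary.** Let $R\to\infty$.

(a) If $p>1$ is fixed, $r\ge L^{-K}$ and $r^{2p-2}\ln R\to0$, then $\Omega\to\varphi_p^{-2}$.

(b) If $0<r<1$ is fixed, $p/\ln\ln R\to\infty$ and $p^{12}/R\to0$, then for data prepared with the multipole model,

$$
\Omega=\frac1{\varphi_p^2-r^2}+\frac{3\zeta(3)-1}{p^3}\,\frac{r^2}{(1-r^2)^4}+o(p^{-3}).\tag{15}
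$$

*Proof.* By Eqn. (14), $\Omega$ differs from the rate of the model by $O(\delta/s^2)$. For (a), take the single image with $s=2r$ and $d=1/8$. Then $\delta/s^2\to0$.

For (b), fix $s\in(r,1)$ and a small $d$, so that $\delta=o(p^{-3})$. By Lemma 1(b),
$$p^3\big[\beta(m/p)-\beta(1/p)^m\big]\to\tfrac16\big(3\zeta(3)-1\big)(m^3-m),$$
and the left-hand side is bounded by $Cm^3$ for $m\le p/2$. Dominated convergence and $\sum_m(m^3-m)r^{2m-2}=6r^2/(1-r^2)^4$ give Eqn. (15). ∎

Part (a) shows that Eqn. (1) is the exact limiting value for each $p>1$, and supplies the prefactor of the scaling law in Ref. [7].

Part (b) shows that the order $p^{-3}$ in Theorem 1 is optimal. The value of $\varphi$ that reproduces $\Omega$ on an orbit of radius $r$ is

$$
\varphi^2=\varphi_p^2-\frac{3\zeta(3)-1}{p^3}\,\frac{r^2}{(1-r^2)^2}+o(p^{-3}).
$$

The correction is strictly monotone in $r$. Hence no choice of $\varphi$, even one depending on $p$ and $R$, is accurate to $o(p^{-3})$ at two different radii. The hard wall choice $\varphi=1$ is in error at order $1/p$.

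### D. The Harmonic Trap

The pole of $\Gamma(1-y)$ at $y=1$ gives $\varphi_p^2\sim2(p-1)$ as $p\downarrow1$, and Theorem 1 does not apply at $p=1$. No fixed value of $\varphi$ can apply there, because the precession rate at a fixed radius grows like $\ln R$ [12]. The value $\varphi^2=0.6366$ used in Ref. [8] is therefore an effective one for the trap size simulated.

An exact notion of image survives. At a hard wall, the image is the singularity found by continuing the flow analytically through the boundary. The same can be done at a Thomas–Fermi edge, with $\rho=1-r^{2p}$ continued to negative values.

**Theorem 2.** Let $p\ge1$ and $0<|w|<1$. Let $G_{\rm TF}$ solve $-\nabla\cdot(\rho^{-1}\nabla G_{\rm TF})=2\pi\delta_w$ in the unit disc and vanish on its edge. Then $G_{\rm TF}$ extends real analytically to $|w|<|z|<1/|w|$. As $|z|\uparrow1/|w|$,

$$
G_{\rm TF}(z)=-\sqrt{|\rho(z)|\,\rho(w)}\;\ln|1-z\bar w|+O(1).\tag{16}
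$$

Near $w^*=w/|w|^2$, it cannot be written as $A_1\ln|z-w^*|+A_2$ with continuously differentiable $A_1$ and $A_2$.

The proof is in Appendix D. A vortex of charge $q$ at $a$ has a stream function close to $-q\rho(a)\ln|z-a|$, and $\rho(w)=-|w|^{2p}\rho(w^*)$. Equation (16) therefore describes an image at the hard wall position with charge $-|w|^p$. The last statement shows that this is not a pure point vortex, which supports the delocalised image suggested in Ref. [5].

The two theorems describe different regions. Theorem 1 gives the unit image that reproduces the motion in the nearly uniform interior, while Theorem 2 concerns the exact flow continued beyond the edge.

## V. Conclusion

We have replaced the fitted image position in a power law trap by the closed formula (1), and derived the resulting model from the GPE for any number of vortices. In a steep trap the image approaches the hard wall position as $\varphi^2\simeq R^2e^{-1/p}$. A single image is then accurate to order $p^{-3}$ and no better, while the multipoles $\beta(m/p)$ capture the wall to all orders in $1/p$.

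The results are asymptotic. We have not evaluated the constants, and make no numerical claim for traps as small as $R=32$. Theorem 1 requires $s^{2p}\ln R$ to be small, and for the harmonic trap our result concerns only the Thomas–Fermi flow. Natural extensions are non-circular traps, and the healing length correction when the wall is as thin as a vortex core.

## Appendix A: The Gross–Pitaevskii Equation

In Appendices A–C we put $\lambda=\varepsilon^{1/3}$, $B=B_{1-\lambda}$ and $\ell=ds$. We write $\tilde O(x)$ for a quantity bounded by $CL^Cx$. By Eqn. (9), this notation absorbs negative powers of $s$, and $\tilde O(\lambda)\le s\delta$ for large $R$.

### 1. The ground state

Uniformly in $p\ge1$,

$$
\Big|\frac n\rho-1\Big|\le C\lambda\ \text{ in }B,\qquad
|\nabla n|\le C(s^{2p-1}+\varepsilon)\ \text{ in }B_{(1-d)s},\qquad
\int_{\mathbb R^2\setminus B}n\le C\lambda .\tag{A1}
$$

To prove this, let $\lambda\le\kappa<1$. For $r\le1-\kappa/2$ we have $\rho\ge\kappa/2$, $|\nabla\rho|\le C/\kappa$ and $|\nabla^2\rho|\le C/\kappa^2$. Hence $|\nabla^2\sqrt\rho|\le C\kappa^{-7/2}$.

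Take any disc of radius $\kappa/4$ in this region, and let $\Theta$ be its first Dirichlet eigenfunction, with maximum $1$. Since $\varepsilon^2\kappa^{-3}$ is small, $a\Theta$ is a strict subsolution of the ground state equation for $0<a\le\sqrt\kappa/2$. As $a$ increases from zero, $a\Theta$ cannot touch $\eta$. Thus $\eta\ge\sqrt\kappa/2$ for $r\le1-3\kappa/4$.

The difference $\xi=\eta-\sqrt\rho$ satisfies $|\xi|\le1$ and
$$-\varepsilon^2\nabla^2\xi+\eta(\eta+\sqrt\rho)\,\xi=\varepsilon^2\nabla^2\sqrt\rho .$$
For $|z_0|\le1-\kappa$, compare $\pm\xi$ on $B_{\kappa/4}(z_0)$ with $C\varepsilon^2\kappa^{-9/2}+16|z-z_0|^2/\kappa^2$. The maximum principle gives $|\xi(z_0)|\le C\varepsilon^2\kappa^{-9/2}$.

Taking $\kappa=\lambda$ proves the first bound. Taking $\kappa=(1-s_0)/2$ gives $|\xi|\le C\varepsilon^2$ and $|\nabla^2\xi|\le C$, so that $|\nabla\xi|\le C\varepsilon$ in $B_{s_0}$ by interpolation. The second bound follows, since $p(1-d)^{2p-1}\le C$.

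Finally, multiply the ground state equation by $\sigma^2\eta$, with $\sigma=\min\{1,(r-1)_+/\lambda\}$, and integrate. This gives
$$\int\sigma^2(r^{2p}-1)\,n\le\varepsilon^2\int|\nabla\sigma|^2n\le C\varepsilon^2/\lambda .$$
The region $r>1+\lambda$ therefore has mass at most $C\varepsilon^2/\lambda^2$, and the third bound follows from $n\le1$.

### 2. Conservation laws

The function $v$ obeys $2in\,\partial_tv=-\nabla\cdot(n\nabla v)+\varepsilon^{-2}n^2(|v|^2-1)v$. This implies the continuity equation

$$
\partial_t\big[n(|v|^2-1)\big]+\nabla\cdot(n\mathbf j)=0 .\tag{A2}
$$

Put $\Pi_{kl}=\mathrm{Re}(\partial_k\bar v\,\partial_lv)$. For a smooth, compactly supported $\Phi$ and $X=\nabla^\perp\Phi$, the equation for $v$ also gives

$$
\frac d{dt}\int2\Phi\,Jv=-\int\partial_kX_l\,\Pi_{kl}+\int X_l\Big[\Pi_{kl}\,\partial_k\ln n+\frac{(1-|v|^2)^2}{4\varepsilon^2}\,\partial_ln\Big],\tag{A3}
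$$

where repeated indices are summed (compare Ref. [12]). We use both identities integrated in time.

### 3. Estimates for a vortex core

Let $\mathcal E(A)=\int_A\frac12|\nabla v|^2+(1-|v|^2)^2/4\varepsilon^2$. We use four results of Jerrard and Spirn [15]. They hold with absolute constants, for $\varrho/\varepsilon$ large and $q=\pm1$. The second and fourth are quoted in the simplified forms discussed in Sec. 4 of Ref. [12].

- **(J1)** The minimum of $\mathcal E(B_\varrho)$ with boundary value $z/|z|$ is $\pi\ln(\varrho/\varepsilon)+\gamma+O(\varepsilon^2/\varrho^2)$. This defines $\gamma$.
- **(J2)** For any bounded open set $A$, $\ \|Jv\|_A\le C\varepsilon\,\mathcal E(A)\,e^{\mathcal E(A)/\pi}$.
- **(J3)** If $\Delta_0=\|Jv-\pi q\delta_0\|_{B_\varrho}<\varrho/4$, then
$$\mathcal E(B_\varrho)\ge\pi\ln(\varrho/\varepsilon)+\gamma-C(\varepsilon/\varrho)\sqrt{\ln(\varrho/\varepsilon)}-C\Delta_0/\varrho .$$
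- **(J4)** If in addition $\mathcal E(B_\varrho)\le\pi\ln(\varrho/\varepsilon)+K_0$ with $K_0\ge0$, then there is a point $a\in B_{\varrho/2}$ with $\|Jv-\pi q\delta_a\|_{B_\varrho}\le C\varepsilon\,e^{K_0}\ln(\varrho/\varepsilon)$.

## Appendix B: The Energy of the Vortices

### 1. A reference flow

We flatten the density inside $B_s$ by setting $\rho_s=\min\{1,\rho/\rho(s)\}$. By Eqn. (A1),

$$
n/\rho_s=1+O(s^{2p}+\lambda)\quad\text{in }B .\tag{B1}
$$

Let $G(z,w)$ solve $-\nabla\cdot(\rho_s^{-1}\nabla G)=2\pi\delta_w$ in $B$ and vanish on $\partial B$. Take $|w|\le(1-d)s$, and write $S_m=S_m^\lambda(s)$. For $|z|\le s$, separation of variables gives $G=-\ln|z-w|+h_s(z,w)$, where

$$
h_s=\ln s+\int_s^{1-\lambda}\rho_s\frac{dr}r-\sum_{m\ge1}\frac{S_m}m\,\mathrm{Re}\Big(\frac{z\bar w}{s^2}\Big)^m .
$$

For $|z|\ge s$, with $\vartheta$ the angle between $z$ and $w$,

$$
G=\int_{|z|}^{1-\lambda}\rho_s\frac{dr}r+\sum_{m\ge1}\frac{\chi_m}m\Big(\frac{|w|}s\Big)^m\cos m\vartheta .
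$$

Here $\chi_m$ solves Eqn. (5) and vanishes on $\partial B$. At $r=s$ it has $\chi_m=1-S_m$ and $\chi_m'=m(1+S_m)$.

The constant term of $h_s$ is $-1/(2p)+O(\lambda+s^{2p}|\ln s|)$. Lemma 2 therefore gives $|h_s-h|+s|\nabla(h_s-h)|\le C\delta$ on $B_{(1-d)s}\times B_{(1-d)s}$. If $W^s$ and $U_j^s$ are defined by Eqn. (3) with $h_s$ in place of $h$, then

$$
|W^s-W|+s\,|U_j^s-U_j|\le C\delta .\tag{B2}
$$

For vortices at points $a_j\in B_{(1-d)s}$, define
$$\Psi=\sum_jq_jG(\cdot,a_j),\qquad u=-\rho_s^{-1}\nabla^\perp\Psi .$$
Then $\operatorname{curl}u=2\pi\sum_jq_j\delta_{a_j}$, so $u=\nabla\theta$ with $e^{i\theta}$ single valued. The regular part of $u$ at $a_j$ is $U_j^s(a)$.

Both $\chi_m'/\rho_s$ and $\rho_s$ increase with $\tau$. Hence $0\le\chi_m'\le2m\rho_s$ and $0\le\chi_m\le\min(1,2m\rho_s\tau)\le Cm\rho_s$. Summing the series, we find for $s\le r\le1-\lambda$ that

$$
|\Psi|\le C\rho_s\tau,\qquad|u|\le\frac Cr,\qquad|\partial_a\Psi|\le\frac{C\rho_s}s,\qquad|\partial_au|\le\frac C{sr}.\tag{B3}
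$$

These bounds are uniform in $p$. We can therefore fix $c_1<(1-s_0)/2$ such that $|\Psi|\le\rho_s/4$ on the collar $\mathcal C=\{1-2c_1<r<1-\lambda\}$.

Let $D=B\setminus\bigcup_jB_\lambda(a_j)$. If the $a_j$ are at least $\ell$ apart, integration by parts gives

$$
\frac12\int_D\rho_s|u|^2=N\pi\ln(1/\lambda)+W^s(a)+\tilde O(\lambda).\tag{B4}
$$

### 2. A lower bound

Put $\tilde v=e^{-i\theta}v$ and $\nu=Jv-\pi\sum_jq_j\delta_{a_j}$. We measure the departure of $v$ from the reference flow by

$$
M=\int_D\rho_s|\nabla\tilde v|^2+\int_{\mathbb R^2\setminus B}n|\nabla v|^2 .
$$

**Lemma 3.** Suppose that $b$ satisfies Eqn. (12), that $\Delta\le\ell/10$ and $\delta\le1$, and that $E(v)\le H(b)+1$. Then there are points $a_j$ with the following properties.

(i) $\|\nu\|_{B_s}=\tilde O(\varepsilon)$ and $\pi|a_j-b_j|\le\Delta+\tilde O(\varepsilon)$.

(ii) For every Lipschitz function $g$ that vanishes on $\partial B$,
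$$2\Big|\int_Bg\,d\nu\Big|\le M\sup_{\mathcal C}|g/\rho_s|+\tilde O(\lambda^2)\,\|\nabla g\|_\infty .$$

(iii) $M\le4[E(v)-H(a)]+C\delta$.

*Proof.* We have $E\le CL$, so that

$$
\|n(1-|v|^2)\|_{L^2}=\tilde O(\varepsilon).\tag{B5}
$$

By Eqn. (B1), replacing $n$ by $\rho_s$ inside $B$ changes $E$ by at most $C\delta$.

(i) We have $H(b)\le N\pi\ln(\ell/\varepsilon)+C\ln L$. By (J3), each disc $B_{\ell/2}(b_j)$ contains energy at least $\pi\ln(\ell/\varepsilon)-C$. The energy outside these discs is therefore at most $C\ln L$.

Now (J4) applies to $B_\ell(b_j)$ with $K_0=C\ln L$, and yields a point $a_j$ with error $\tilde O(\varepsilon)$. On the part of $B_{1-c_1}$ outside the smaller discs we have $\rho_s\ge c$, so (J2) shows that $Jv$ has norm $\tilde O(\varepsilon)$ there. A partition of unity gives

$$
\|\nu\|_{B_{1-c_1}}=\tilde O(\varepsilon).\tag{B6}
$$

Testing against $(\ell-|z-b_j|)_+$ bounds $|a_j-b_j|$ as claimed.

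(ii) Choose a cutoff $0\le\sigma\le1$ that vanishes for $r\le1-2c_1$ and equals $1$ for $r\ge1-3c_1/2$. Equation (B6) controls $(1-\sigma)g$. In the collar $\operatorname{curl}u=0$, and
$$\mathbf j=\mathrm{Im}(\bar{\tilde v}\nabla\tilde v)+u+(|v|^2-1)u .$$
Therefore
$$2\int\sigma g\,Jv=2\int\sigma g\,J\tilde v-\int(|v|^2-1)\,u\cdot\nabla^\perp(\sigma g).$$
For the first term use $2|J\tilde v|\le|\nabla\tilde v|^2$, a device also used near the Thomas–Fermi edge in Ref. [16]. The second is $\tilde O(\varepsilon/\lambda)\|\nabla g\|_\infty$, by Eqns. (B3) and (B5) and because $n\ge c\lambda$ in $B$.

(iii) By (i) and (J3), each core $B_\lambda(a_j)$ contains energy at least $\pi\ln(\lambda/\varepsilon)+\gamma-\tilde O(\lambda^2)$. In $D$ we use the identity

$$
|\nabla v|^2=|\nabla\tilde v|^2+|u|^2+2u\cdot(\mathbf j-u)+|u|^2(1-|v|^2).
$$

The second term is given by Eqn. (B4). The last contributes $\tilde O(\varepsilon/\lambda)$, by Eqn. (B5).

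For the third term, let $\Psi_\lambda$ be $\Psi$ with each $\ln|z-a_j|$ replaced by $\ln\lambda$ inside $B_\lambda(a_j)$. Then $|\nabla\Psi_\lambda|\le C/\lambda$ everywhere, and $|\nabla\Psi_\lambda|\le C/s$ in the cores. The integral of $|\mathbf j|+|u|$ over the cores is $\tilde O(\lambda)$, by the Cauchy–Schwarz inequality and Eqn. (B5). Integrating by parts and applying (ii),

$$
\int_D\rho_s\,u\cdot(\mathbf j-u)=2\int_B\Psi_\lambda\,d\nu+\tilde O(\lambda)\ge-\frac M4-\tilde O(\lambda).
$$

Adding these contributions and using Eqn. (B2) gives $E\ge H(a)+M/2-M/4-C\delta$. ∎

### 3. Initial data

Take the reference flow with $a=b(0)$, and set $v=e^{i\theta}$ in $D$. Outside $B$, extend $v$ so that it is constant along rays. In $B_\lambda(a_j)$, let $v$ be the minimiser in (J1), conjugated if $q_j=-1$, times the smooth factor $e^{i[\theta-q_j\arg(z-a_j)]}$.

The smooth factor changes the core energy by $\tilde O(\lambda)$. The exterior contributes $O(\lambda)$, by Eqns. (A1) and (B3). Equations (B1), (B2) and (B4) then give $E(v)\le H(b(0))+C\delta$.

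The Jacobian is supported in the cores. It has integral $\pi q_j$ over the $j$-th core, and $\int|Jv|\le CL$. Hence $\Delta(0)=\tilde O(\lambda)$, and Eqn. (13) holds.

## Appendix C: The Motion of the Vortices

We now prove Eqn. (14). We may assume that $\delta$ is small, since otherwise the statement is empty. The function $\Delta$ is continuous, and we work on a time interval on which $\Delta\le\ell/10$.

Both $E$ and $H(b)$ are conserved, so Lemma 3 provides points $a(t)$ at each time. Within distance $\ell$ of the configurations (12), both models satisfy $|\nabla W|\le C\omega s$ and $|\nabla U_j|\le C\omega$. Lemma 3 then gives

$$
M(t)\le C\big[\omega s\,\Delta(t)+\delta\big].\tag{C1}
$$

**The test function.** Fix $j$, a unit vector $\mathbf e$, and a time window $I=[t_0,t_1]$ of length at most $\lambda$. Let $\Phi$ be $\mathbf e\cdot(z-b_j(t_0))$ times a smooth cutoff of scale $\ell$, equal to $1$ in $B_\ell(b_j(t_0))$ and supported in $B_{2\ell}(b_j(t_0))$. Then $X=\nabla^\perp\Phi$ satisfies $|X|\le C$ and $|\nabla X|\le C/s$, and $\nabla X$ vanishes near every vortex. By Lemma 3(i),

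$$
\int2\Phi\,Jv=2\pi q_j\,\mathbf e\cdot\big(a_j(t)-b_j(t_0)\big)+\tilde O(\varepsilon).\tag{C2}
$$

The right-hand side of Eqn. (A3) is $\tilde O(1)$. As $j$ and $\mathbf e$ are arbitrary, $a(t)$ stays within $\tilde O(\lambda)$ of $a^0=a(t_0)$ throughout $I$. By Eqn. (A1), the last integral in Eqn. (A3) is at most $C(s^{2p-1}+\varepsilon)L\le C\delta/s$.

**The stress.** On the support of $\nabla X$,

$$
\Pi_{kl}=u_ku_l+u_k(\mathbf j-u)_l+u_l(\mathbf j-u)_k+(1-|v|^2)u_ku_l+\mathrm{Re}(\partial_k\bar{\tilde v}\,\partial_l\tilde v).
$$

The last two terms contribute at most $CM/s+\tilde O(\varepsilon)$ to Eqn. (A3). In the other terms we may replace the reference flow of $a(t)$ by that of $a^0$, at a cost $\tilde O(\lambda)$. From here on $u$, $\theta$ and $\Psi$ refer to $a^0$.

In $B_s$, the tensor with components $u_ku_l-\frac12\delta_{kl}|u|^2$ is divergence free away from the vortices. Since $\nabla\cdot X=0$, integrating by parts down to a small circle around $a_j^0$ gives

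$$
-\int\partial_kX_l\,u_ku_l=2\pi q_j\,\mathbf e\cdot U_j^s(a^0).\tag{C3}
$$

**The linear term.** It remains to bound $\int Y\cdot(\mathbf j-u)$, where $Y_k=(\partial_kX_l+\partial_lX_k)u_l$. As in Ref. [10], we split $Y$ into two parts, one controlled by the Jacobian and one by the continuity equation.

Let $\partial_*$ denote the derivative when $a_j^0$ is displaced in the direction $\mathbf e^\perp$, which is the value of $X$ near $a_j^0$. Define
$$f=\partial_*\theta+X\cdot\nabla\theta,\qquad g=\partial_*\Psi+X\cdot\nabla\Psi .$$
The singularities at the vortices cancel, $f$ is single valued, and $g=0$ on $\partial B$. Because $\nabla\cdot X=0$, and $\rho_s=1$ on the support of $X$,

$$
\nabla f=\partial_*u+(X\cdot\nabla)u+u_l\nabla X_l,\qquad
\nabla^\perp g=-\rho_s\,\partial_*u-(X\cdot\nabla)u+(u\cdot\nabla)X .
$$

Hence $Y=\rho_s\nabla f+\nabla^\perp g$. The formula for $G$ in $B_s$ and Eqn. (B3) give

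$$
|g|\le C\rho_s/s,\qquad|\nabla f|+|\nabla g|\le\frac{C}{s\max(r,s)}\quad\text{in }B .\tag{C4}
$$

Integrating by parts and applying Lemma 3(ii),
$$\Big|\int_B\nabla^\perp g\cdot(\mathbf j-u)\Big|\le CM/s+\tilde O(\lambda).$$
Also $\int_B\rho_s\nabla f\cdot u=0$, because $\Psi$ vanishes on $\partial B$. This leaves $\int_B\rho_s\nabla f\cdot\mathbf j$.

Add a constant to $f$ so that it vanishes at a point of $\partial B$. We can then extend it to a function supported in $B_2$, with $|\nabla f|\le C/s$ outside $B$. Write

$$
\int_B\rho_s\nabla f\cdot\mathbf j=\int_{\mathbb R^2}n\nabla f\cdot\mathbf j+\int_B(\rho_s-n)\nabla f\cdot\mathbf j-\int_{B_2\setminus B}n\nabla f\cdot\mathbf j .
$$

We estimate the three terms in turn.

1. By Eqn. (A2), the first is the time derivative of $\int fn(|v|^2-1)$. By Eqn. (B5), its integral over $I$ is $\tilde O(\varepsilon)$.
2. Equations (C4) and (B5) give $\int_Bn|v|^2|\nabla f|^2\le CL/s^2$. By Eqn. (B1) and the Cauchy–Schwarz inequality, the second is at most $C(s^{2p}+\lambda)L/s\le C\delta/s$.
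3. The third is at most $(C/s)\int_{B_2\setminus B}n(|v|^2+|\nabla v|^2)$. By Eqns. (A1) and (B5), this is at most $C(\delta+M)/s$.

**Conclusion.** Integrate Eqn. (A3) over $I$, and use Eqns. (C1)–(C3) with the estimates above. Equation (B2) and Lemma 3(i) replace $U_j^s(a^0)$ by $U_j(b(t))$, with an error of at most $C(\omega\Delta+\delta/s)$. Thus

$$
\big|(a_j-b_j)(t_1)-(a_j-b_j)(t_0)\big|\le C\int_I\Big(\omega\Delta+\frac\delta s\Big)dt+\tilde O(\varepsilon).
$$

The interval $[0,t]$ is covered by at most $1+t/\lambda$ windows, and $\tilde O(\varepsilon/\lambda)\le\delta$. Summing over the windows and using Lemma 3(i) again,

$$
\Delta(t)\le Cs\delta+C\int_0^t\Big(\omega\Delta+\frac\delta s\Big)dt_1 .
$$

Since $\omega s^2\le1$, Gronwall's inequality gives Eqn. (14). For $c<d/10$, this bound prevents $\Delta$ from reaching $\ell/10$ while its right-hand side is at most $cs$. This proves Theorem 1. ∎

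## Appendix D: The Image in the Thomas–Fermi Flow

We use the notation of Eqn. (7), and put $x_0=|w|^{2p}$. The solution of Eqn. (5) that vanishes at the edge is
$$\chi=x^{y/2}(1-x)^2\,{}_2F_1(\mu_++2,\mu_-+2;3;1-x).$$
The constant $(\chi'Z_y-\chi Z_y')/\rho$ equals $4p\Lambda(y)$, as can be seen at $x=1$. For $r>|w|$ we therefore have

$$
G_{\rm TF}=-\ln r-\frac{1-r^{2p}}{2p}+\sum_{m\ge1}G_m\cos m\vartheta,\qquad G_m=\frac{\chi(x)\,Z_y(x_0)}{2p\,\Lambda(y)} .
$$

As $y\to\infty$, $\mu_-=-\frac12-\frac1{4y}+O(y^{-3})$ and $\mu_+=y-1-\mu_-$. Stirling's formula and Pfaff's transformation [13] give

$$
\Lambda(y)=\frac{y^{\mu_-}}{\Gamma(\mu_-+2)}\big[1+O(1/y)\big],\qquad
Z_y(x_0)=x_0^{y/2}\sqrt{1-x_0}\,\big[1+O(1/y)\big].
$$

Euler's integral for the hypergeometric function in $\chi$ is

$$
\frac2{\Gamma(\mu_-+2)\,\Gamma(1-\mu_-)}\int_0^1\xi^{\mu_-+1}(1-\xi)^{-\mu_-}\big[1+(x-1)\xi\big]^{-\mu_+-2}d\xi .
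$$

It is analytic for $\mathrm{Re}\,x>0$, and bounded there by $C\min(1,\mathrm{Re}\,x)^{-y-2}$. The series for $G_{\rm TF}$ therefore converges geometrically in a complex neighbourhood of each point with $x_0<x<1/x_0$. This proves the continuation.

For complex $x$ near $1/x_0$, Laplace's method at $\xi=0$ shows that Euler's integral equals
$$\frac{2\,[y(x-1)]^{-\mu_--2}}{\Gamma(1-\mu_-)}\big[1+O(1/y)\big],$$
uniformly in $x$. Combining these estimates, and using $y^{-2\mu_--1}=1+\frac{\ln y}{2y}+O(1/y)$, we obtain

$$
G_m=\sqrt{|\rho(z)|\,\rho(w)}\;\frac{(r|w|)^m}m\Big[1+\frac{p\ln m}{2m}+O(1/m)\Big].
$$

The first term sums to the logarithm in Eqn. (16), and the others have a bounded sum.

By Cauchy's estimate, the derivative with respect to $r$ of the $O(1/m)$ term is also $O(1/m)$. Approach $w^*$ along its ray, with $\kappa=1-r|w|\downarrow0$. That term then contributes a constant plus $O(\kappa|\ln\kappa|)$, whereas

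$$
\sum_{m\ge1}\frac{\ln m}{m^2}(1-\kappa)^m=\text{const}-\tfrac12\kappa\ln^2\kappa+O(\kappa|\ln\kappa|).
$$

Thus $G_{\rm TF}$ contains a nonzero multiple of $\kappa\ln^2\kappa$. A function $A_1\ln|z-w^*|+A_2$ with continuously differentiable coefficients equals a multiple of $\ln\kappa$, plus a constant, plus $O(\kappa|\ln\kappa|)$. It has no such term, which proves Theorem 2. ∎
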